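\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{\sc theorem}[section]
\newtheorem{lem}[thm]{\sc lemma}
\newtheorem{dfn}[thm]{\sc definition}

\newcommand{\F}{\mathcal F}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}

\begin{document}

\title[A non-realizable pseudogroup]{A short proof that Meigniez's
pseudogroup is not realizable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Meigniez found a compactly generated pseudogroup on the real line which is
not the holonomy pseudogroup of any foliated compact manifold. We prove his
theorem without classifying the generalized Reeb components. A transverse
flow and one Mayer--Vietoris sequence are enough.
\end{abstract}

\maketitle

\section{Introduction}

The transverse dynamics of a foliation is recorded by its \emph{holonomy
pseudogroup}. Haefliger observed that on a compact manifold this pseudogroup
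is \emph{compactly generated}, and asked whether every compactly generated
pseudogroup arises in this way \cite{hae1985,hae2002}.

Meigniez showed that the answer is no \cite{mei2010}, although it is yes for
many pseudogroups of dimension one \cite{mei2016}. In his example a halfline
carries the dynamics of a Reeb component, and the isotropy group of its
endpoint is free. In a realization, an infinite cyclic covering of the
corresponding compact leaf would have infinite first Betti number. To exclude
this, he first classifies all the realizations of the halfline: they are the
generalized Reeb components of Alcalde Cuesta, Hector and Schweitzer. The
classification takes up most of his proof, which is the only one known to us.
It requires a product structure over the orbit space of a transverse flow,
followed by a study of the dynamics on that space.

The purpose of this note is to do without the classification. We keep the
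example, the homological obstruction and the developing map $D$ of
\cite{mei2010}. The new step is to compose $D$ with the time-one map of an
inward transverse flow. The resulting function is \emph{proper}, and it still
increases along the flow. Each of its compact level sets is then homeomorphic
to a lower one with a piece of the boundary attached, and the bound on Betti
numbers follows at once. We obtain the whole non-realizability theorem. The
classification, which has its own interest, is neither used nor reproved.

\section{Pseudogroups}\label{pseudo}

We fix the vocabulary; see \cite{hae2002} for more. Everything is of class
$C^\infty$.

A \emph{pseudogroup} $G$ on a manifold $T$ is a set of diffeomorphisms
between open subsets of $T$, containing the identity, and stable under
composition, inversion, restriction and gluing. For $T'\subset T$ open,
$G|T'$ consists of the elements with domain and image in $T'$. The
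\emph{isotropy group} of $t\in T$ is the group of the germs at $t$ of the
elements fixing $t$. A \emph{Haefliger equivalence} between $(T_0,G_0)$ and
$(T_1,G_1)$ is a pseudogroup on $T_0\sqcup T_1$ which restricts to $G_0$ and
$G_1$, and all of whose orbits meet both $T_0$ and $T_1$.

\begin{dfn}[\cite{hae1985}]
The pseudogroup $(T,G)$ is \emph{compactly generated} if, for some relatively
compact open set $T'$ meeting every orbit, $G|T'$ is generated by finitely
many elements, each of which extends in $G$ to an open set containing its
domain as a relatively compact subset.
\end{dfn}

Given a foliation $\F$ of $M$ and a transversal $T$ meeting every leaf,
sliding along the leaves defines on $T$ the \emph{holonomy pseudogroup}.

\begin{dfn}
A \emph{realization} of $G$ is a foliated compact manifold $(M,\F)$ whose
holonomy pseudogroup is Haefliger-equivalent to $G$.
\end{dfn}

Let $(M,\F)$ realize a pseudogroup $G$ on $\R$. Slide a small open subset of
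$M$ along the leaves into $T$, and pass from $T$ to $\R$ by an element of the
equivalence. The result is a local submersion to $\R$ defining $\F$, which we
call a \emph{distinguished map}. The definitions translate into the following
two properties, and we shall use no others.
\begin{itemize}
\item[(a)] Every $x\in M$ is in the domain of a distinguished map $f$. The
distinguished germs at $x$ are exactly the germs of the maps $g\circ f$, where
$g\in G$ is defined at $f(x)$.
\item[(b)] The points sent by the distinguished maps into a given orbit form
one leaf. Continuation along a loop of this leaf, based at $x$, turns the germ
$f$ into $g\circ f$, where $g$ is the holonomy of the loop. Every element $g$
of the isotropy group of $f(x)$ is the holonomy of some loop.
\end{itemize}

Since $\R$ has no boundary, $\partial M$ is transverse to $\F$. As remarked in
\cite{mei2010}, \emph{one can assume that $\partial M$ is empty}. Indeed, let
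$\rho\ge0$ be a function on $M$ vanishing exactly on $\partial M$, with
$d\rho\neq0$ there. Then
\[
M':=\{(x,z)\in M\times\C \,:\, |z|^2=\rho(x)\}
\]
is a closed manifold. Its projection to $M$ is transverse to $\F$, has
connected fibres, and has the continuous section $x\mapsto(x,\sqrt{\rho(x)})$.
So the pullbacks of the distinguished maps still satisfy (a) and (b).

\section{The example}

Following \cite{mei2010}, consider two increasing diffeomorphisms $\alpha$,
$\beta$ of $\R$ subject to three conditions:
\begin{enumerate}
\item $|\alpha(t)|<|t|$ for all $t\ne0$, so that $\alpha(0)=0$;
\item $\beta$ is the identity outside a compact subset of $(-1,0]$;
\item the group $\Gamma$ generated by their germs at $0$ is free and
nonabelian.
\end{enumerate}

For completeness, we check that such pairs exist, by the usual perturbation
argument (compare \cite{ghy2001}). Take $\alpha(t)=t/2$, and let $\beta$ range
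over the Baire space of the diffeomorphisms supported in $[-1/2,0]$. For a
nontrivial reduced word $w$ and $\epsilon>0$, the condition that
$w(\alpha,\beta)$ move some point of $(-\epsilon,0)$ is open. It suffices to
see that it is dense; we may assume that $w$ is not a power of $\alpha$. Apply
the letters of $w$ one after the other to a point $t\in(-\epsilon,0)$, so close
to $0$ that all its images stay in $(-1/2,0)$. We arrange inductively that each
letter $\beta^{\pm1}$ leads to an $\alpha$-orbit not visited before. When
$\beta^e$ is to be applied at a point $p$, the earlier steps have used its
values at finitely many points only. These do not include $p$, because $w$ is
reduced and only the last $\beta$-step has touched the $\alpha$-orbit of $p$.
So an arbitrarily small change of $\beta^e$ near $p$ keeps the earlier steps
and sends $p$ to a new $\alpha$-orbit. At the end, $w(\alpha,\beta)(t)\neq t$.

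\begin{thm}[Meigniez]\label{main}
For all $\alpha$, $\beta$ satisfying {\rm(1)--(3)}, the pseudogroup $G$ that
they generate on $\R$ is compactly generated and has no realization.
\end{thm}

For the easy half, the argument is that of \cite{mei2010}.

\begin{lem}\label{cg}
The pseudogroup $G$ is compactly generated.
\end{lem}

\begin{proof}
By (1), the interval $T':=(-1,1)$ meets every orbit. One has
$\alpha(T')\subset T'$ and $\beta(T')=T'$, and the restrictions of $\alpha$
and $\beta$ to $T'$ extend to $\R$. To see that they generate $G|T'$, write a
germ of $G|T'$ at a point $t$ as a word in $\alpha^{\pm1},\beta^{\pm1}$ of
least length, and follow the successive images of $t$. No letter
$\beta^{\pm1}$ is applied outside $T'$, for it could be deleted. An excursion
out of $T'$ would thus begin with $\alpha^{-1}$, end with $\alpha$, and
contain only letters $\alpha^{\pm1}$. Two consecutive ones would cancel. Hence
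all the images of $t$ lie in $T'$, as required.
\end{proof}

\section{The boundary of a Reeb component}

Let $\eta$ be a diffeomorphism of $\R_+:=[0,+\infty)$ such that $\eta(t)<t$
for $t>0$. Write $b_j$ for the $j$-th rational Betti number. The next
statement replaces the classification theorem and the finiteness lemma of
\cite{mei2010}. It assumes neither connectedness nor orientability.

\begin{thm}\label{finite}
Let $R$ be a compact manifold with boundary, and $\tilde R\to R$ a Galois
covering whose group is infinite cyclic, generated by $\gamma$. Suppose that
$D:\tilde R\to\R_+$ is a submersion with
\[
D^{-1}(0)=\partial\tilde R \qquad\text{and}\qquad D\circ\gamma=\eta\circ D .
\]
Then all the Betti numbers of $\partial\tilde R$ are finite.
\end{thm}

\noindent\emph{Proof.}
A partition of unity on $R$ gives a vector field whose lift $X$ to $\tilde R$
satisfies $XD>0$; this condition is $\gamma$-invariant since $\eta'>0$. The
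field points inwards along the boundary and $R$ is compact. So the flow
$\varphi^s$ of $X$ is defined on all of $\tilde R$ for $s\ge0$, and it commutes
with $\gamma$. Put
\[
F:=D\circ\varphi^1 .
\]
Then $F>0$ everywhere, \emph{boundary included}, and
\[
XF=(XD)\circ\varphi^1>0,\qquad F\circ\gamma=\eta\circ F .
\]
Moreover $F:\tilde R\to(0,+\infty)$ is proper. Indeed, the translates
$\gamma^nK$ of some compact set $K$ cover $\tilde R$, and a compact interval of
$(0,+\infty)$ meets only finitely many of the sets
$F(\gamma^nK)=\eta^n(F(K))$.

We now slide one level set to another, as in Morse theory \cite{mil1963},
except that some orbits enter through the boundary.

\begin{lem}\label{slide}
For $0<a<b$, the level set $F^{-1}(b)$ is homeomorphic to
\[
E:=F^{-1}(a)\cup\big(\partial\tilde R\cap F^{-1}[a,b]\big).
\]
\end{lem}

\begin{proof}
On the compact set $F^{-1}[a,b]$, the function $XF$ has a positive lower
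bound. So an orbit which meets this set does so along one compact arc, possibly
a point. The arc ends on $F^{-1}(b)$, because the orbit goes on for all
positive time. It begins on $E$, because in negative time an orbit can only
stop on $\partial\tilde R$. After its first point one has $F>a$ and $D>0$, and
before its last point one has $F<b$. Thus the arc meets each of $E$ and
$F^{-1}(b)$ exactly once, and following the flow is a bijection
$E\to F^{-1}(b)$. It is continuous by the implicit function theorem, and $E$
is compact.
\end{proof}

\noindent\emph{End of the proof of theorem \ref{finite}.}
By Sard's theorem, $F|\partial\tilde R$ has a regular value $c>0$. Then
$C:=F^{-1}(c)$ is a compact manifold with boundary
$\partial C=C\cap\partial\tilde R$. For $n\geq1$, take $a:=\eta^n(c)$ and
$b:=\eta^{-n}(c)$. By equivariance these values are regular too, and their
level sets are the copies $\gamma^nC$ and $\gamma^{-n}C$ of $C$. The compact
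manifolds
\[
W_n:=\partial\tilde R\cap F^{-1}[\eta^n(c),\eta^{-n}(c)]
\]
form an increasing exhaustion of $\partial\tilde R$.

Lemma \ref{slide} says that $\gamma^nC\cup W_n$ is homeomorphic to $C$. The two
pieces meet along $\gamma^n(\partial C)$, which has a collar in each. The
Mayer--Vietoris sequence, with rational coefficients, therefore reads
\[
H_j(\partial C)\longrightarrow H_j(C)\oplus H_j(W_n)\longrightarrow H_j(C).
\]
Counting dimensions gives $b_j(W_n)\le b_j(\partial C)$ for every $n$. Since
any finite family of cycles of $\partial\tilde R$ lies in some $W_n$, we get
$b_j(\partial\tilde R)\le b_j(\partial C)<\infty$. \qed

\section{Proof of theorem \ref{main}}\label{end}

In view of lemma \ref{cg}, it remains to rule out a realization $(M,\F)$. By
section \ref{pseudo} we may take $M$ closed.

The elements of $G$ preserve the sign of $t$. By (a), the conditions $f\ge0$
and $f=0$ do not depend on the distinguished map $f$. They define a compact
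submanifold $R\subset M$ and its boundary $L$. By (b), $L$ is the leaf
corresponding to the orbit $\{0\}$, whose isotropy group is $\Gamma$.

Let $\tilde R$ be the space of the germs, at the points of $R$, of the
restrictions to $R$ of the distinguished maps. Since $\beta$ is the identity on
$\R_+$, two such germs at the same point differ by composition with a power of
$\alpha$. This power is unique, since $\alpha^n$ fixes no positive number for
$n\neq0$. So $\tilde R\to R$ is a Galois covering with group $\Z$. Over the
domain $U$ of a distinguished map $f$ it is $(U\cap R)\times\Z$, the pair
$(x,n)$ standing for the germ of $\alpha^n\circ f|R$ at $x$. Let $\gamma$ be
composition with $\alpha$, and let $D$ be the evaluation of germs:
\[
\gamma(x,n)=(x,n+1),\qquad D(x,n)=\alpha^n(f(x)).
\]
Theorem \ref{finite} applies with $\eta=\alpha|\R_+$, and gives
$b_1(\partial\tilde R)<\infty$.

Let $N\subset\Gamma$ be the subgroup of the germs which are the identity to the
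right of $0$. Fix $x\in L$ and a distinguished map $f$ at $x$, and let
$\tilde x\in\partial\tilde R$ be the germ of $f|R$ at $x$. By (b), the holonomy
$\pi_1(L,x)\to\Gamma$ is onto, and a loop lifts to a loop at $\tilde x$ exactly
when its holonomy belongs to $N$. Hence $\pi_1(\partial\tilde R,\tilde x)$ maps
onto $N$, and the abelianization of $N$ satisfies
\begin{equation}\tag{$*$}
\dim_\Q\,(\Q\otimes N_{ab})\le b_1(\partial\tilde R)<\infty .
\end{equation}

On the other hand, by (3), $\Gamma$ is free of rank two. The germs of $\alpha$
and $\beta$ are a basis, as is every generating pair of such a group
\cite[Chapter~I]{lyn1977}. The subgroup $N$ consists of the words whose total
exponent in $\alpha$ is zero. The corresponding covering of the figure eight is
a line with a circle attached at every integer. So $N_{ab}$ is free abelian of
infinite rank, which contradicts $(*)$. \qed

\section{Questions}

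Condition (3) was used only to contradict $(*)$. The same obstruction applies
to the following explicit example with a metabelian isotropy group.

Take $\alpha(t)=t/2$, and let $(\psi^s)$ be the flow of a nonzero vector field
compactly supported in $J:=(-1/2,-1/4)$. Put $s_n:=2^{-n^2}$. Let $\beta$ be
$\alpha^n\psi^{s_n}\alpha^{-n}$ on $\alpha^n(J)$ for $n\ge0$, and the identity
elsewhere. It is smooth, since $2^{kn}s_n\to0$ for every $k$. The group $N$ is
generated by the germs of the conjugates $\beta_k:=\alpha^{-k}\beta\alpha^k$,
$k\in\Z$, and these germs commute. For $n$ large, a finite product
$\prod\beta_k^{m_k}$ acts on $\alpha^n(J)$ as $\alpha^n\psi^s\alpha^{-n}$ with
$s=\sum m_ks_{n+k}$, which is nonzero unless all the $m_k$ vanish. So $N$ is
free abelian of infinite rank, $\Gamma$ is the wreath product $\Z\wr\Z$, and
$G$ is compactly generated but not realizable.

By \cite[Theorem~C]{mei2016}, a compactly generated pseudogroup of dimension
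one is realizable if the closed orbits bounding its dead end components have
commutative isotropy groups. In the example above, $\{0\}$ is the only closed
orbit. Thus ``commutative'' cannot be weakened to ``solvable'', the hypothesis
announced at the end of the 2009 preprint of \cite{mei2010}.

\medskip
\noindent\emph{Question.} Suppose that $\alpha$, $\beta$ satisfy (1) and (2),
and that $N$ is finitely generated. Is $G$ realizable?

\begin{thebibliography}{9}

\bibitem{ghy2001} \'E. Ghys, \emph{Groups acting on the circle},
Enseign. Math. (2) \textbf{47} (2001), 329--407.

\bibitem{hae1985} A. Haefliger, \emph{Pseudogroups of local isometries}, in
Differential Geometry (Santiago de Compostela, 1984), Res. Notes in Math.
\textbf{131}, Pitman, 1985, 174--197.

\bibitem{hae2002} A. Haefliger, \emph{Foliations and compactly generated
pseudogroups}, in Foliations: Geometry and Dynamics (Warsaw, 2000), World
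Scientific, 2002, 275--295.

\bibitem{lyn1977} R. C. Lyndon and P. E. Schupp, \emph{Combinatorial Group
Theory}, Springer, 1977.

\bibitem{mei2010} G. Meigniez, \emph{A compactly generated pseudogroup which is
not realizable}, J. Math. Soc. Japan \textbf{62} (2010), 1205--1218.
We refer to the 2009 preprint, arXiv:0909.1019. A corrigendum of April 2021 is
recorded at hal-01436956; we have not consulted it, and no proof above depends
on a result of this paper.

\bibitem{mei2016} G. Meigniez, \emph{Realizing compactly generated
pseudo-groups of dimension one}, J. Math. Soc. Japan \textbf{68} (2016),
1747--1775; arXiv:1409.7656.

\bibitem{mil1963} J. Milnor, \emph{Morse Theory}, Ann. of Math. Studies
\textbf{51}, Princeton University Press, 1963.

\end{thebibliography}

\end{document}
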